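\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Sg}{S_n^{(\gamma)}}
\newcommand{\Qg}{Q_n^{(\gamma)}}

\begin{document}

\title[Sub-tree counts and overlapping pairs]{A short proof of the central limit
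theorem for sub-tree counts on hyperbolic random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 60D05; Secondary: 05C80, 51M10}
\keywords{Hyperbolic random geometric graphs, sub-tree counts, Poisson point process,
central limit theorem, Stein's method, Mecke formula.}

\begin{abstract}
In this article, we give an elementary proof of the central limit theorem of Owada and
Yogeshwaran for the number of copies of a fixed tree in a hyperbolic random geometric
graph. It covers all their dimensions, curvatures and radius regimes, and gives their
rates in both the Wasserstein and the Kolmogorov distance. Let $S$ count tuples of
Poisson points with some property, and let $Q$ count the overlapping pairs of such
tuples. We show, by convexity and the Mecke formula, that the standardised $S$ is within
$4\sqrt{\V(Q)}/\E(Q)$ of the normal law in both distances. One estimate for expected
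tree counts then finishes the proof, and no Malliavin calculus is needed. The argument
also gives the rate $n^{-1/2}$ for the count in the whole ball when the curvature ratio
$\alpha/\zeta$ exceeds twice the maximum degree of the tree. This rate is optimal in the
thermodynamic regime.
\end{abstract}

\maketitle

\section{{\bf Introduction}}\label{sec:intro}

In this article, we revisit the Gaussian fluctuations of sub-tree counts in random
geometric graphs on the Poincar\'e ball. Subgraph counts of Euclidean random geometric
graphs are a classical subject (see \cite[Chapter 3]{Penrose}). The hyperbolic model was
proposed in \cite{KPKVB} as a description of complex networks. Its degrees follow a power
law (\cite{GPP}), so a few vertices can lie in very many sub-trees. Owada and Yogeshwaran
\cite{OY} proved that sub-tree counts are nevertheless asymptotically normal, provided
one either stays near the boundary or makes central vertices rare enough. Our purpose is
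to give a short and self-contained proof of this theorem.

Sections \ref{sec:model} and \ref{sec:preview} describe the model, the result and the
origins of the method. Section \ref{sec:setup} contains the precise statements and
Section \ref{sec:proofs} their proofs. The appendix, Section \ref{sec:appendix}, records
the standard facts that we use on Palm theory and Stein's equation. It ends with a
comparison to the moment asymptotics of \cite{OY}, which our proof does not need.
Numbered results of \cite{OY} refer to the arXiv version of February 2018.

\subsection{Hyperbolic random graphs}\label{sec:model}
Place a Poisson$(n)$ number of uniform points in a ball of radius $R_n\to\infty$ in the
$d$-dimensional hyperbolic space of curvature $-\alpha^2$. Keep their polar coordinates,
but measure distances with curvature $-\zeta^2$, and join the pairs at distance at most
$R_n$. The \emph{depth} of a point is its distance from the boundary of the ball. Deep
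points have many neighbours, and they become rarer as $\alpha/\zeta$ grows. Fix a tree
$\Gamma_k$ with $k\ge2$ vertices and maximum degree $D$. Let $S_n$ be the number of its
copies, and $\Sg$ the number of those whose vertices all have depth at most $\gamma R_n$.

\subsection{A preview of the results}\label{sec:preview}
Suppose that $ne^{-\zeta(d-1)R_n/2}$ stays away from zero. Table \ref{tab} compares the
main theorem of \cite{OY} with what we prove. The rates hold in both the Wasserstein and
the Kolmogorov distance.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Count & Curvatures & \cite[Theorem 2.6]{OY} & Theorem \ref{t:clt}\\ \hline
$\Sg$ & arbitrary & $O(n^{-a})$ for $a<1/2$, $\gamma<\gamma_0(a)$
 & $O(n^{-1/2+4(k-1)\gamma})$\\ \hline
$S_n$ & $\alpha/\zeta>D$ & normal limit & normal limit\\ \hline
$S_n$ & $\alpha/\zeta>2D$ & normal limit & $O(n^{-1/2})$\\ \hline
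\end{tabular}
\medskip
\caption{Normal approximation of sub-tree counts.}\label{tab}
\end{table}

The proof in \cite{OY} applies the second order Poincar\'e inequality of \cite{LPS},
which comes from Malliavin calculus and has six error terms. Controlling them takes
fifth moments of the first and second difference operators, a third moment estimate and
a localisation lemma. We use only the number $Q$ of ordered pairs of copies that share a
vertex. The mean of $Q$ is the variance of the count, and Theorem \ref{t:normal} shows
that the count is nearly normal whenever $Q$ is concentrated around this mean. The
variance of $Q$ is in turn an expected number of connected quadruples of copies. So
everything reduces to first moments, and these are needed only up to constant factors.

Several of our ingredients are known. From \cite{OY} we take the factorisation of
connection probabilities along a tree, the use of glued trees and spanning trees, and the
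passage from $\Sg$ to $S_n$. We prove what we need of each. Adding a copy to the Poisson
process is a size-bias coupling in the sense of \cite{BRS,GR}. Kolmogorov bounds are
given in \cite{GZ} for bounded monotone couplings and in \cite{CRX} for Palm couplings.
The idea of splitting the derivative of the Stein solution into two monotone functions
comes from \cite{ET,SZ}. The closest relatives of Theorem \ref{t:normal} are the fourth
moment bounds for Poisson $U$-statistics with non-negative kernels in
\cite{LRP,Schulte,ET} (see also \cite{RS}), which are derived from chaos expansions and
Malliavin calculus. Our contribution is the two-sided inequality \eqref{e:sandwich}. It
gives a bound of that type directly, in both distances at once and with an absolute
constant.

For other fluctuation results in this model, see \cite{FY} on isolated and extreme points
and \cite{HOT} on stable limits. The latter treats star counts below the threshold
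$\alpha/\zeta=D$. Sub-tree counts in the related age-dependent random connection model
are shown to be asymptotically normal in \cite{HLO}, using positive association.

\section{{\bf Setup and results}}\label{sec:setup}

\subsection{The Poincar\'e ball}
Fix $d\ge2$, $\alpha,\zeta>0$ and a sequence $R=R_n\to\infty$. Let $d_\zeta$ be the
distance on the Poincar\'e $d$-ball of curvature $-\zeta^2$, and let $B(0,R)$ be the
closed $d_\zeta$-ball of radius $R$ about the origin. We write a point of $B(0,R)$ as
$x=(t,u)$, where $t=R-d_\zeta(0,x)$ is its depth and $u\in\mathbb S^{d-1}\subset\R^d$ is
its direction. Let $X_i=(T_i,U_i)$, $i\ge1$, be iid points such that $U_i$ is uniform on
$\mathbb S^{d-1}$ and $T_i$ is independent of $U_i$ with density
\[
q_n(t)=\frac{\sinh^{d-1}(\alpha(R-t))}{\int_0^R\sinh^{d-1}(\alpha s)\,\md s},
\qquad 0\le t\le R .
\]
Let $\cP_n$ be the Poisson process whose intensity measure is $n$ times the law of $X_1$.

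\begin{definition}
The \emph{hyperbolic random geometric graph} has vertex set $\cP_n$, and two distinct
vertices are adjacent when their $d_\zeta$-distance is at most $R$. A \emph{copy} of a
graph $H$ on $[p]=\{1,\dots,p\}$ is a tuple $(x_1,\dots,x_p)$ of distinct points of
$B(0,R)$ with $d_\zeta(x_i,x_j)\le R$ for every edge $ij$ of $H$. It is a copy
\emph{in $\cP_n$} if all its entries belong to $\cP_n$.
\end{definition}

Throughout, we set
\[
\beta=\zeta(d-1)/2,\qquad \rho_n=ne^{-\beta R_n}.
\]
The letters $c,C$ denote positive constants that do not depend on $n$ and may change
from line to line. Inequalities are asserted for all large $n$.

\subsection{Variance bounds for sub-tree counts}
Let $\Gamma_k$ be a tree on $[k]$, $k\ge2$, with maximum degree $D$. For
$\gamma\in(0,1]$, let $\Sg$ be the number of copies of $\Gamma_k$ in $\cP_n$ with all
depths at most $\gamma R$, and put $S_n=S_n^{(1)}$. Let $\Qg$ be the number of ordered
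pairs of these copies, possibly equal, that share at least one vertex.

\begin{proposition}\label{p:var}
Assume that $\liminf_n\rho_n>0$, and let $\gamma\in(0,1]$. Then
\begin{equation}\label{e:var1}
\V(\Sg)\ge c\,n\rho_n^{2(k-1)},\qquad
\V(\Qg)\le C\,n^{1+8(k-1)\gamma}\rho_n^{4(k-1)} .
\end{equation}
If $\alpha/\zeta>D$, then
\begin{equation}\label{e:var2}
\V(\Sg)\le C\,n\rho_n^{2(k-1)},\qquad \V(S_n-\Sg)=o\bigl(n\rho_n^{2(k-1)}\bigr).
\end{equation}
If $\alpha/\zeta>2D$, then
\begin{equation}\label{e:var3}
\V(\Qg)\le C\,n\rho_n^{4(k-1)} .
\end{equation}
\end{proposition}

\subsection{Central limit theorem for sub-tree counts}
Let $N$ be a standard normal variable, with distribution function $\Phi$ and density
$\varphi$. The Kolmogorov and Wasserstein distances from an integrable variable $W$ to
$N$ are
\[
d_K(W,N)=\sup_z|\P(W\le z)-\Phi(z)|,\qquad
d_W(W,N)=\int_\R|\P(W\le z)-\Phi(z)|\,\md z .
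\]
As is well known, the integral equals the supremum of $|\E h(W)-\E h(N)|$ over
$1$-Lipschitz functions $h$. For a variable $S$ with positive finite variance, put
\[
\delta(S)=\max\{d_K(W,N),\,d_W(W,N)\},\qquad\text{where } W=\frac{S-\E S}{\sqrt{\V(S)}} .
\]

\begin{theorem}\label{t:clt}
Assume that $\liminf_n\rho_n>0$.
\begin{enumerate}
\item[(i)] For every $\gamma\in(0,1]$, we have $\delta(\Sg)=O(n^{-1/2+4(k-1)\gamma})$.
In particular, if $0<a<1/2$ and $0<\gamma<\gamma_0:=\frac{1-2a}{8(k-1)}$, then
$\delta(\Sg)=O(n^{-a})$.
\item[(ii)] If $\alpha/\zeta>D$, then $(S_n-\E S_n)/\sqrt{\V(S_n)}$ converges in
distribution to $N$.
\item[(iii)] If $\alpha/\zeta>2D$, then $\delta(\Sg)=O(n^{-1/2})$ for every
$\gamma\in(0,1]$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) contain \cite[Theorem 2.6]{OY}, where $\rho_n$ is assumed to have a
limit in $(0,\infty]$. Part (iii) concerns optimal rates, a question raised in
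\cite[Remark 3.7(iii)]{OY}.

\subsection{Special case: the thermodynamic regime}
Let $R_n=\beta^{-1}\log(n/\nu)$ with $\nu>0$, so that $\rho_n=\nu$, and let
$\alpha/\zeta>2D$. Then both distances for $S_n$ are of exact order $n^{-1/2}$. Indeed,
$S_n$ is an integer, so its standardised distribution function is constant on consecutive
intervals of length $\ell=\V(S_n)^{-1/2}$, and $\ell$ is of order $n^{-1/2}$ by
Proposition \ref{p:var}. On at least half of each such interval in $[-1,1]$, the function
$\Phi$ differs from that constant by at least $\varphi(1)\ell/4$.

\section{{\bf Proofs}}\label{sec:proofs}

We estimate expected tree counts in Section \ref{sec:geom}, deduce the variance bounds in
Section \ref{sec:var}, and prove the central limit theorem in Section \ref{sec:clt}.
First we record the size of the depth density. Its denominator is asymptotic to
$2^{1-d}e^{\alpha(d-1)R}/(\alpha(d-1))$, so, uniformly in $t\in[0,R]$,
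\begin{equation}\label{e:density}
q_n(t)=(1+o(1))\,\alpha(d-1)e^{-\alpha(d-1)t}\bigl(1-e^{-2\alpha(R-t)}\bigr)^{d-1}.
\end{equation}
In particular, $q_n(t)\le Ce^{-\alpha(d-1)t}$ and $\P(T_1\le1)\ge c$.

\subsection{Lemmas on hyperbolic distances}\label{sec:geom}
Let $\pi_n(t,t')$ be the probability that $(t,U_1)$ lies within distance $R$ of a fixed
point $(t',u')$. By rotational symmetry, it does not depend on $u'$.

\begin{lemma}\label{l:edge}
We have $\pi_n(t,t')\le Ce^{\beta(t+t'-R)}$ for all $t,t'\in[0,R]$, and
$\pi_n(t,t')\ge ce^{\beta(t+t'-R)}$ for all $t,t'\in[0,R/2]$.
\end{lemma}

\begin{proof}
Let $x=(t,u)$, $x'=(t',u')$ and $s=|u-u'|/2$. The angle between $u$ and $u'$ has cosine
$1-2s^2$, so the hyperbolic law of cosines reads
\begin{equation}\label{e:cos}
\cosh\bigl(\zeta d_\zeta(x,x')\bigr)
=(1-s^2)\cosh\bigl(\zeta(t-t')\bigr)+s^2\cosh\bigl(\zeta(2R-t-t')\bigr).
\end{equation}
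Put $r=e^{\zeta(t+t'-R)/2}$. If $d_\zeta(x,x')\le R$, then dropping the first term gives
$s^2e^{\zeta(2R-t-t')}/2\le e^{\zeta R}$, and hence $|u-u'|\le3r$. Conversely, let
$t,t'\le R/2$, so that $r\le 1$. If $|u-u'|\le r$, then \eqref{e:cos} is at most
$\cosh(\zeta R/2)+e^{\zeta R}/4\le\cosh(\zeta R)$. Finally, $\P(|U_1-u'|\le r)$ is at most
$Cr^{d-1}$ for all $r>0$, and at least $cr^{d-1}$ for $r\le1$.
\end{proof}

\begin{lemma}\label{l:tree}
Let $F$ be a tree on $[p]$ with degrees $b_1,\dots,b_p$, and let $B\subset[0,R]^p$ be a
Borel set. The expected number of copies of $F$ in $\cP_n$ with depth vector in $B$ is at
most
\[
Cn\rho_n^{p-1}\,\E\Bigl[\one\{(T_1,\dots,T_p)\in B\}\prod_{i=1}^pe^{\beta b_iT_i}\Bigr].
\]
If $B\subset[0,R/2]^p$, it is at least the same expression with $c$ in place of $C$.
The constants do not depend on $B$.
\end{lemma}

\begin{proof}
By the Mecke formula \eqref{e:mecke0}, the expected number is $n^p$ times the probability
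that $(X_1,\dots,X_p)$ is such a copy. Condition on the depths. If $i$ is a leaf with
neighbour $j$, then $U_i$ occurs in only one edge constraint, and integrating it out gives
the factor $\pi_n(T_i,T_j)$. Removing leaves one at a time, we find that the expected
number equals
\begin{equation}\label{e:exact}
n^p\,\E\Bigl[\one\{(T_1,\dots,T_p)\in B\}\prod_{ij\in E(F)}\pi_n(T_i,T_j)\Bigr].
\end{equation}
Now apply Lemma \ref{l:edge} to each of the $p-1$ edges.
\end{proof}

\subsection{Proof of the variance bounds}\label{sec:var}
We begin in a general setting. Let $\cP$ be a Poisson process with finite atomless
intensity measure on a Borel set $\X\subset\R^d$. In unions and intersections, we identify
a tuple with the set of its entries. For a Borel set $A\subset\X^m$, define
\[
S_A=\#(A\cap\cP^m),\qquad
A^*=\{(\bx,\by)\in A\times A:\ \bx\cap\by\ne\emptyset\}\subset\X^{2m}.
\]
Thus $S_{A^*}$ counts overlapping pairs. Tuples may have repeated entries, so whatever we
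prove for $A$ also applies to $A^*$. With $M(B)=\E S_B$ for $B\subset\X^m$, the Mecke
formula (see Section \ref{sec:palm}) states that
\begin{equation}\label{e:mecke}
\E\sum_{\bx\in A\cap\cP^m}h(\bx,\cP)=\int_A\E\,h(\bx,\cP\cup\bx)\,M(\md\bx).
\end{equation}
We only apply it to functions bounded by a polynomial in the number of points, so all
the expectations below are finite.

\begin{lemma}\label{l:overlap}
For every Borel set $A\subset\X^m$, we have $\V(S_A)=\E S_{A^*}$.
\end{lemma}

\begin{proof}
Write $S=S_A$ and $Q=S_{A^*}$, and for $\bx\in A$ let
\[
\Delta_\bx=\#\{\by\in A\cap(\cP\cup\bx)^m:\ \by\cap\bx\ne\emptyset\}.
\]
A fixed tuple $\bx$ is almost surely disjoint from $\cP$, and then adding $\bx$ to $\cP$
turns $S$ into $S+\Delta_\bx$. Since $M(A)=\E S$, formula \eqref{e:mecke} gives, for
Lipschitz $f$,
\begin{equation}\label{e:S}
\E[(S-\E S)f(S)]=\int_A\E[f(S+\Delta_\bx)-f(S)]\,M(\md\bx).
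\end{equation}
Next, $Q=\sum_{\bx\in A\cap\cP^m}\Delta_\bx$, and adding $\bx$ to $\cP$ does not change
$\Delta_\bx$. So \eqref{e:mecke} also gives, for polynomially bounded functionals $G$,
\begin{equation}\label{e:Q}
\E[Q\,G(\cP)]=\int_A\E[\Delta_\bx\,G(\cP\cup\bx)]\,M(\md\bx).
\end{equation}
Take $f(s)=s$ and $G=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:var}]
Let $A_\gamma$ be the set of copies of $\Gamma_k$ with all depths at most $\gamma R$, and
take $\cP=\cP_n$. Then $\Sg=S_{A_\gamma}$, $\Qg=S_{A_\gamma^*}$ and
$S_n-\Sg=S_{A_1\setminus A_\gamma}$, so Lemma \ref{l:overlap} applies to all three.

For the lower bound, glue two disjoint trees isomorphic to $\Gamma_k$ at one vertex. This
gives a tree $F$ with $2k-1$ vertices. Distinct copies of $F$ with all depths at most $1$
give distinct elements of $A_\gamma^*$. Hence Lemma \ref{l:tree} with $B=[0,1]^{2k-1}$
yields $\V(\Sg)=\E\Qg\ge cn\rho_n^{2(k-1)}$.

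For the upper bounds, call a sequence of $j$ copies of $\Gamma_k$ in $\cP_n$ a
\emph{$j$-cluster} if the union of the $j$ embedded trees is connected. For an interval
$I$, let $m_j(I)$ be the expected number of $j$-clusters whose largest depth lies in $I$.
By Lemma \ref{l:overlap},
\begin{equation}\label{e:three}
\V(\Sg)\le m_2([0,R]),\quad \V(S_n-\Sg)\le m_2([\gamma R,R]),\quad
\V(\Qg)\le m_4([0,\gamma R]).
\end{equation}
The union of a $j$-cluster has at most $j(k-1)$ edges and degrees at most $jD$. It is
therefore spanned by a copy of a tree $F$ on $[p]$ with $p-1\le j(k-1)$ and degrees
$b_i\le jD$. There are finitely many such $F$, and a given set of $p$ points carries at
most $p^{jk}$ clusters. Since $\rho_n\ge c$, Lemma \ref{l:tree} gives
\begin{equation}\label{e:cluster}
m_j(I)\le Cn\rho_n^{j(k-1)}\max_F\,
\E\Bigl[\one\Bigl\{\max_{i\le p}T_i\in I\Bigr\}\prod_{i=1}^pe^{\beta b_iT_i}\Bigr].
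\end{equation}

Take $j=4$ and $I=[0,\gamma R]$. We have $\sum_ib_i=2(p-1)\le8(k-1)$ and
$e^{\beta R}=n/\rho_n\le Cn$. So the expectation in \eqref{e:cluster} is at most
$Cn^{8(k-1)\gamma}$, which completes the proof of \eqref{e:var1}.

Now suppose that $\epsilon=(d-1)(\alpha-j\zeta D/2)$ is positive. Then
$e^{\beta b_it}q_n(t)\le Ce^{-\epsilon t}$ by \eqref{e:density}. A union bound over the
index of the deepest vertex in \eqref{e:cluster} gives
\[
m_j([h,R])\le Cn\rho_n^{j(k-1)}e^{-\epsilon h},\qquad 0\le h\le R .
\]
In view of \eqref{e:three}, the choices $j=2$ with $h=0$ and $h=\gamma R$ prove
\eqref{e:var2}, and the choice $j=4$ with $h=0$ proves \eqref{e:var3}.
\end{proof}

\subsection{Proof of the central limit theorem}\label{sec:clt}

\subsubsection{A normal approximation bound for Poisson counts}
We return to the general setting of Section \ref{sec:var}.

\begin{theorem}\label{t:normal}
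If $A\subset\X^m$ is a Borel set with $\V(S_A)>0$, then
\[
\delta(S_A)\le\frac{4\sqrt{\V(S_{A^*})}}{\V(S_A)} .
\]
\end{theorem}

\begin{proof}
Keep the notation $S,Q,\Delta_\bx$ from the proof of Lemma \ref{l:overlap}, and put
\[
\sigma^2=\V(S),\qquad W=\frac{S-\E S}{\sigma},\qquad
L=\int_A\Delta_\bx\,M(\md\bx),\qquad
V=\frac{|L-\sigma^2|+|Q-\sigma^2|}{\sigma^2}.
\]

\emph{Step 1: $L$ fluctuates no more than $Q$.}
By \eqref{e:Q} with $G=1$, we have $\E L=\E Q=\sigma^2$. If $G$ does not decrease when
points are added, then \eqref{e:Q} gives $\E[LG]\le\E[QG]$. Both $L$ and $Q$ have this
property, so $\E L^2\le\E[QL]\le\E Q^2$. Thus $\V(L)\le\V(Q)$, and
\begin{equation}\label{e:V}
(\E V^2)^{1/2}\le2\sqrt{\V(Q)}/\sigma^2 .
\end{equation}

\emph{Step 2: convexity.}
Let $\psi:\R\to\R$ be bounded and non-decreasing, and let $\Psi(w)=\int_0^w\psi$. For
$y\ge0$,
\[
y\,\psi(w)\le\Psi(w+y)-\Psi(w)\le y\,\psi(w+y).
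\]
Put $w=W$ and $y=\Delta_\bx/\sigma$, multiply by $\sigma$, take expectations and integrate
over $A$ with respect to $M$. Evaluating the middle term by \eqref{e:S} and the last term
by \eqref{e:Q}, we obtain
\begin{equation}\label{e:sandwich}
\E[L\,\psi(W)]\ \le\ \sigma^2\,\E[W\Psi(W)]\ \le\ \E[Q\,\psi(W)].
\end{equation}
For bounded measurable $g$, define $\Lambda(g)=\E\bigl[g(W)-W\int_0^Wg\bigr]$. This
functional is linear, and it vanishes on constants because $\E W^2=1$. Subtracting
$\sigma^2\E\psi(W)$ throughout \eqref{e:sandwich} shows that
\begin{equation}\label{e:monotone}
|\Lambda(\psi)|\le\E\bigl[V|\psi(W)|\bigr]
\qquad\text{for bounded non-decreasing }\psi .
\end{equation}

\emph{Step 3: Stein's equation.}
For $z\in\R$, let $f_z(w)=\Phi(w\wedge z)(1-\Phi(w\vee z))/\varphi(w)$. This function is
continuous, and its derivative at $w\ne z$ is
\[
g_z(w):=wf_z(w)+\one\{w\le z\}-\Phi(z).
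\]
Since $\int_0^Wg_z=f_z(W)-f_z(0)$ and $\E W=0$, we get
$\Lambda(g_z)=\P(W\le z)-\Phi(z)$. Up to an additive constant, $g_z$ equals
$\psi_{1,z}-\psi_{2,z}$, where
\[
\psi_{1,z}(w)=wf_z(w),\qquad \psi_{2,z}(w)=\one\{w>z\}-\one\{0>z\}.
\]
For $i=1,2$,
\begin{equation}\label{e:stein}
\psi_{i,z}\text{ is non-decreasing},\qquad|\psi_{i,z}|\le1,\qquad
\int_\R|\psi_{i,z}(w)|\,\md z=|w| .
\end{equation}
This is clear for $i=2$, and the calculation for $i=1$ is in Section \ref{sec:stein}.
Hence \eqref{e:monotone} gives
\[
|\P(W\le z)-\Phi(z)|\le\E\bigl[V\bigl(|\psi_{1,z}(W)|+|\psi_{2,z}(W)|\bigr)\bigr].
\]
Taking the supremum over $z$ yields $d_K(W,N)\le2\E V$, and integrating over $z$ yields
$d_W(W,N)\le2\E[V|W|]$. Both are at most $2(\E V^2)^{1/2}$, and \eqref{e:V} finishes the
proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{t:clt}}
By Theorem \ref{t:normal} and \eqref{e:var1},
\[
\delta(\Sg)\le\frac{4\sqrt{\V(\Qg)}}{\V(\Sg)}
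\le C\,\frac{n^{1/2+4(k-1)\gamma}\rho_n^{2(k-1)}}{n\rho_n^{2(k-1)}}
=Cn^{-1/2+4(k-1)\gamma}.
\]
This is (i). Using \eqref{e:var3} in the numerator instead gives (iii).

For (ii), fix $0<\gamma<1/(8(k-1))$ and put $\sigma_n^2=\V(\Sg)$. By (i),
$(\Sg-\E\Sg)/\sigma_n$ converges in distribution to $N$. By \eqref{e:var1} and
\eqref{e:var2}, its difference from $(S_n-\E S_n)/\sigma_n$ tends to zero in $L^2$. So
$(S_n-\E S_n)/\sigma_n$ also converges in distribution to $N$, and its $L^2$ norm
$\sqrt{\V(S_n)}/\sigma_n$ tends to $1$. This proves (ii). \qed

\section{{\bf Appendix}}\label{sec:appendix}

\subsection{Palm theory for Poisson point processes}\label{sec:palm}
Let $\cP$ be as in Section \ref{sec:var}, with intensity measure $\lambda$, and let
$\cP^p_{\ne}$ be the set of its $p$-tuples with distinct entries. The multivariate Mecke
formula \cite[Theorem 4.4]{LP} states that, for measurable $h\ge0$,
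\begin{equation}\label{e:mecke0}
\E\sum_{\bx\in\cP^p_{\ne}}h(\bx,\cP)=\int_{\X^p}\E\,h(\bx,\cP\cup\bx)\,\lambda^p(\md\bx).
\end{equation}
It extends to integrable $h$ by linearity. To allow repeated entries, let $\tau$ be a
partition of $[m]$ into $|\tau|$ blocks, listed in a fixed order. Let
$\iota_\tau:\X^{|\tau|}\to\X^m$ place the $i$th entry at every position of the $i$th
block. Then $\cP^m$ is the disjoint union of the sets $\iota_\tau(\cP^{|\tau|}_{\ne})$.
Summing \eqref{e:mecke0} over $\tau$ gives \eqref{e:mecke} with
$M=\sum_\tau\lambda^{|\tau|}\circ\iota_\tau^{-1}$, and $h=1$ shows that $M(A)=\E S_A$.

\subsection{The solution of Stein's equation}\label{sec:stein}
We check \eqref{e:stein} for $\psi_{1,z}(w)=wf_z(w)$; compare \cite[Lemma 2.3]{CGS}. This
function is continuous. Its derivative is $(1-\Phi(z))\E[(w-N)_+^2]/\varphi(w)$ for $w<z$
and $\Phi(z)\E[(N-w)_+^2]/\varphi(w)$ for $w>z$, so it is increasing. The Gaussian tail
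bound gives $|wf_z(w)|\le|w|(1-\Phi(|w|))/\varphi(w)\le1$. Finally,
$\int_{-\infty}^w\Phi=\varphi(w)+w\Phi(w)$ and
$\int_w^\infty(1-\Phi)=\varphi(w)-w(1-\Phi(w))$. Therefore
\[
\int_\R f_z(w)\,\md z
=\frac{1}{\varphi(w)}\Bigl[(1-\Phi(w))\int_{-\infty}^w\Phi
+\Phi(w)\int_w^\infty(1-\Phi)\Bigr]=1 .
\]

\subsection{Comparison to the moment asymptotics of Owada and Yogeshwaran}
Nothing in this subsection is used above. We show that Section \ref{sec:geom} also gives
the following forms of \cite[Theorems 2.3 and 2.5]{OY}, for any $R_n\to\infty$. Let
$d_1\le\dots\le d_k=D$ be the degrees of $\Gamma_k$, and put
\[
a_n(b)=\alpha(d-1)\int_0^{\gamma R}e^{(\beta b-\alpha(d-1))t}\,\md t,\qquad
K=\frac{2^{d-1}}{(d-1)\int_0^\pi\sin^{d-2}\theta\,\md\theta}.
\]

\begin{proposition}\label{p:moments}
Let $\gamma\in(0,1]$.
\begin{enumerate}
\item[(i)] If $\gamma<1/2$ or $2\alpha/\zeta>D$, then
$\E\Sg\sim K^{k-1}n\rho_n^{k-1}\prod_{i=1}^ka_n(d_i)$. If $\gamma=1/2$, the two sides are
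of the same order.
\item[(ii)] If $\gamma\le1/2$, then
\[
\V(\Sg)\ge c\,n\rho_n^{2(k-1)}a_n(2D)\prod_{i=1}^{k-1}a_n(d_i)^2
+c\,n\rho_n^{k-1}\prod_{i=1}^ka_n(d_i).
\]
\item[(iii)] If $\alpha/\zeta>D$, then $\V(\Sg)\sim n\sum_{p=k}^{2k-1}c_p\rho_n^{p-1}$,
with constants $c_p>0$ that do not depend on $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Solve \eqref{e:cos} for $s^2$. As $R-t-t'\to\infty$, the condition $d_\zeta(x,x')\le R$
becomes
\begin{equation}\label{e:sharp}
|u-u'|\le(2+o(1))e^{\zeta(t+t'-R)/2},
\end{equation}
and so $\pi_n(t,t')\sim Ke^{\beta(t+t'-R)}$. Insert this and \eqref{e:density} into
\eqref{e:exact}. For $\gamma<1/2$, both asymptotics are uniform on $[0,\gamma R]$. For
$2\alpha/\zeta>D$, Lemma \ref{l:edge} permits dominated convergence. For $\gamma=1/2$, use
both bounds of Lemma \ref{l:tree}. This proves (i).

For (ii), recall that $\V(\Sg)=\E\Qg$. Keep only the pairs of equal copies and the pairs
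that meet exactly at a fixed vertex of degree $D$ in each. Then apply the lower bound of
Lemma \ref{l:tree} and \eqref{e:density}.

For (iii), sort the pairs counted by $\Qg$ according to which entries coincide. Each class
counts the copies, with depths at most $\gamma R$, of a connected graph $H$ on $[p]$ with
degrees at most $2D$. The values of $p$ that occur are $k,\dots,2k-1$. Fix the depths
$t_1,\dots,t_p$ and the first direction, and magnify the sphere about that direction by
$e^{\zeta R/2}$. By \eqref{e:sharp}, the conditional probability of a copy, multiplied by
$e^{\beta(p-1)R}$, tends to $|\mathbb S^{d-1}|^{1-p}$ times the volume of
\[
\bigl\{(y_2,\dots,y_p)\in(\R^{d-1})^{p-1}:\
|y_i-y_j|\le2e^{\zeta(t_i+t_j)/2}\text{ for }ij\in E(H)\bigr\},\qquad y_1=0 .
\]
This volume is positive. Passing to a spanning tree bounds the rescaled probability by
$C\prod_ie^{2D\beta t_i}$, so dominated convergence in the depths gives (iii).
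\end{proof}

\begin{remark}
The February 2018 version of \cite{OY} also states (i) and (ii) for $1/2<\gamma<1$ and
arbitrary $\alpha/\zeta$. Some restriction is needed there. For $k=2$, we always have
$\E\Sg\le n^2$ and $\V(\Sg)\le Cn^3$. When $2\alpha/\zeta<1$, the expressions in (i) and
(ii) are at least of order $n^2e^{\beta R(2\gamma-1-4\gamma\alpha/\zeta)}$ and
$n^3e^{\beta R(4\gamma-2-6\gamma\alpha/\zeta)}$. These are too large if $\gamma>1/2$ and
$\alpha/\zeta$ is small. The central limit theorem is not affected.
\end{remark}

\end{document}
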